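\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ver}[1]{\mathcal{B}_{\mathrm{Ver},#1}}
\newcommand{\Con}[1]{\mathcal{B}_{\mathrm{Con},#1}}
\newcommand{\dm}{d_{\mathrm{M}}}
\newcommand{\di}{d_{\mathrm{I}}}
\newcommand{\db}{d_{\mathrm{B}}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\hdi}{\widehat{d}_{\mathrm{I}}}
\newcommand{\hdb}[1]{\widehat{d}_{\mathrm{B},#1}}
\newcommand{\birth}{\mathsf{b}}
\newcommand{\death}{\mathsf{d}}
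\DeclareMathOperator{\Dgm}{Dgm}
\DeclareMathOperator{\VR}{VR}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\im}{im}

\title{Birth and death norms and the stability of verbose barcodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of two theorems of M\'emoli and Zhou: the isometry theorem for verbose barcodes of filtered chain complexes, and the pullback stability theorem for Vietoris--Rips complexes. We read the verbose barcode off two non-Archimedean norms on the space of cycles, one recording birth and the other death. If either norm is held fixed, the other endpoint of each bar is the minimum of the remaining norm over a fixed affine subspace. Stability follows because a minimum is $1$-Lipschitz. Ephemeral, finite and infinite bars are all covered by this one argument.
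\end{abstract}

\tableofcontents

\section{Introduction}

Persistent homology turns a finite metric space into a barcode in three steps:
\begin{center}
metric space $\to$ Vietoris--Rips filtration $\to$ \fbox{filtered chain complex} $\to$ barcode.
\end{center}
The bottleneck distance between the resulting barcodes is at most twice the Gromov--Hausdorff distance between the spaces \cite{CCGMO}. The last step discards information. A filtered chain complex (FCC) has a \emph{verbose barcode} $\Ver{k}$ in each degree $k$, and homology sees only its bars of positive length, which form the \emph{concise barcode} $\Con{k}$. M\'emoli and Zhou \cite{MZ} showed that the remaining, \emph{ephemeral}, bars are stable as well, and used them to sharpen the Gromov--Hausdorff bound. This paper simplifies the proof of their results.

\paragraph{Related work on stability.}
Verbose barcodes were defined by Usher and Zhang \cite{UZ} through non-Archimedean singular value decompositions. The stability proof in \cite[Section 4.3]{MZ} follows theirs. It quotes \cite[Lemma 9.2]{UZ} to transport a decomposition when the filtration on the target of the boundary map changes. It then dualizes, applies that lemma again, and dualizes back. Infinite bars are matched separately, using orthogonal projections. The application to metric spaces relies in addition on an explicit decomposition of the complex of a space with a repeated point \cite[Section 6.1]{MZ}.

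For persistence modules, which do not see ephemeral bars, several short proofs of stability are available. Bauer and Lesnick \cite{BL} factor a morphism through its image. Bjerkevik \cite{Bj} combines rank estimates with Hall's marriage theorem. Most recently, Moy \cite{Moy} reduces the matrix of one interleaving morphism, with source bars sorted by birth and target bars by death, and obtains the matching from the pivots. Stability is also known for free two-parameter modules \cite{BoL,Bj}; for norms that omit the value $+\infty$, Proposition~\ref{prop:stability} below is the finitely generated case of that result in different language.

\paragraph{Overview of the results.}
We prove the following two statements in the generality of \cite{MZ}, over an arbitrary field $\F$. Here $\dm$ is the matching distance, $\di$ is the interleaving distance, and $\hdb{k}$ and $\hdi$ are their pullback versions. All definitions are recalled below.

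\begin{theorem}[Isometry theorem, {\cite[Theorem 2]{MZ}}]\label{thm:iso}
All FCCs $C$ and $D$ satisfy
\[
\sup_{k\ge 0}\dm\bigl(\Ver{k}(C),\Ver{k}(D)\bigr)=\di(C,D).
\]
\end{theorem}

\begin{theorem}[Pullback stability theorem, {\cite[Theorem 3]{MZ}}]\label{thm:pullback}
For finite metric spaces $X,Y$ and every $k\ge0$,
\[
\db\bigl(\Con{k}(X),\Con{k}(Y)\bigr)\le \hdb{k}(X,Y)\le \hdi(X,Y)\le 2\,\dgh(X,Y).
\]
\end{theorem}

The idea is to place both endpoints of a bar on the same vector space. A cycle $x$ has a birth time $\birth(x)$, which is its filtration level, and a death time $\death(x)$, which is the least level of a chain bounding it. Both functions are non-Archimedean norms, provided that we allow the value $+\infty$. We show that
\[
\Ver{k}=\Bigl\{\bigl(\birth(e_i),\ \min_{A_i}\death\bigr)\Bigr\}_i ,
\]
where the cycles $e_i$ and the affine subspaces $A_i$ \emph{depend only on $\birth$}. Perturbing $\death$ by $\delta$ therefore fixes every birth time and moves every death time by at most $\delta$. The two norms play symmetric roles, so we can then perturb $\birth$ in the same way. This is the entire stability argument.

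Its ingredients have precedents. Moving one endpoint at a time is the strategy of \cite{UZ,MZ}, and also of \cite{BL}. Common orthogonal bases for two norms are classical \cite{GI}, and Lemma~\ref{lem:min} is the non-Archimedean Gram--Schmidt process (see \cite[Section 2]{UZ}), a coordinate-free relative of the matrix reduction used in \cite{Moy}. The dimension count in \eqref{eq:count} is the birth-death function of McCleary and Patel \cite{MP}; see also \cite{JKP}. Our contribution is the observation that, for the pair $(\birth,\death)$, Gram--Schmidt already contains the stability theorem. We need no dual spaces, no separate treatment of infinite bars, no marriage theorem, and no matrix calculus for morphisms of persistence modules. The same lemma gives the existence of verbose barcodes and the decomposition of FCCs. The only outside result that we use is the textbook fact that contiguous simplicial maps agree on homology, and it enters only in Theorem~\ref{thm:pullback}.

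\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:fcc} we derive the minimum formula and identify the verbose barcode with the diagram of $(\birth,\death)$. Theorem~\ref{thm:iso} is proved in Section~\ref{sec:iso}, and Theorem~\ref{thm:pullback} in Section~\ref{sec:vr}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Distances between multisets.}
Let $0\le\delta<\infty$. Two numbers $a,a'\in[-\infty,\infty]$ are \emph{$\delta$-close} if $a\le a'+\delta$ and $a'\le a+\delta$. In particular, an infinite value is close only to itself. For pairs of numbers and for functions, closeness is understood coordinatewise and pointwise, respectively.

For multisets $A,B$ of pairs, the \emph{matching distance} $\dm(A,B)$ is the infimum of those $\delta$ for which some bijection $A\to B$ takes every point to a $\delta$-close point. Throughout, $\inf\emptyset=\min\emptyset=\infty$. The \emph{bottleneck distance} is $\db(A,B):=\dm(A\sqcup\Delta^\infty,B\sqcup\Delta^\infty)$, where $\Delta^\infty$ is the diagonal with countably infinite multiplicities. If $A_0,B_0$ are finite multisets on the diagonal, then
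\begin{equation}\label{eq:diag}
\db(A,B)\le\dm(A\sqcup A_0,\,B\sqcup B_0).
\end{equation}
Indeed, we may extend any bijection by the identity of $\Delta^\infty$, and $A_0\sqcup\Delta^\infty=\Delta^\infty=B_0\sqcup\Delta^\infty$ as multisets.

\paragraph{Metric spaces.}
The \emph{Gromov--Hausdorff distance} $\dgh(X,Y)$ is the infimum of the Hausdorff distances between isometric copies of $X$ and $Y$ in a common metric space. For a finite pseudo-metric space $X$, the \emph{Vietoris--Rips complex} $\VR_t(X)$ has as simplices the non-empty subsets of diameter at most $t$.

Two simplicial maps $f,g:K\to L$ are \emph{contiguous} if $f(\sigma)\cup g(\sigma)$ is a simplex of $L$ for each simplex $\sigma$ of $K$. Contiguous maps induce chain homotopic maps on simplicial chains, and hence equal maps on homology \cite[\S12]{Mun}.

\section{Filtered Chain Complexes and Pairs of Norms}\label{sec:fcc}

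\subsection{The Diagram of a Pair of Norms}

Let $V$ be a finite-dimensional vector space over $\F$.

\begin{definition}
A \textbf{norm} on $V$ is a function $\nu:V\to[-\infty,\infty]$ that equals $-\infty$ exactly at $0$ and satisfies
\[
\nu(\lambda v)=\nu(v)\quad(\lambda\ne0),\qquad \nu(v+w)\le\max\{\nu(v),\nu(w)\}.
\]
A basis $(v_i)$ is \textbf{$\nu$-orthogonal} if $\nu(\sum_i\lambda_iv_i)=\max_{\lambda_i\neq0}\nu(v_i)$ for all scalars $\lambda_i$.
\end{definition}

The sets $\{\nu\le t\}$ form a chain of subspaces. Hence $\nu$ takes finitely many values, and attains a minimum on every non-empty set. We will repeatedly use the implication
\begin{equation}\label{eq:trick}
\nu(u)\le\nu(u+w)\quad\Longrightarrow\quad \nu(u+w)=\max\{\nu(u),\nu(w)\},
\end{equation}
which holds because $\nu(w)\le\max\{\nu(u+w),\nu(u)\}$.

\begin{lemma}\label{lem:min}
Let $\alpha,\beta$ be norms on $V$ and let $e_1,\dots,e_n$ be a basis. For each $i$, choose $v_i$ minimizing $\beta$ on
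\[
A_i:=e_i+\spn(e_1,\dots,e_{i-1}).
\]
\begin{enumerate}
\item[(1)] The basis $(v_i)$ is $\beta$-orthogonal.
\item[(2)] If $(e_i)$ is $\alpha$-orthogonal and $\alpha(e_1)\le\dots\le\alpha(e_n)$, then $(v_i)$ is also $\alpha$-orthogonal, and $\alpha(v_i)=\alpha(e_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $v_i$ form a basis by triangularity. Let $w=\sum_{i\le m}\lambda_iv_i$ with $\lambda_m\ne0$, so that $w/\lambda_m\in A_m$.

(1) Minimality gives $\beta(v_m)\le\beta(w)$. By \eqref{eq:trick}, $\beta(w)=\max\{\beta(v_m),\beta(w-\lambda_mv_m)\}$, and we conclude by induction on $m$.

(2) On each $A_i$ the norm $\alpha$ is constant, with value $\alpha(e_i)$. So $\alpha(v_i)=\alpha(e_i)$, and $\alpha(w)=\alpha(e_m)=\max_{\lambda_i\ne0}\alpha(v_i)$.
\end{proof}

By (1), every norm has an orthogonal basis. Sorting such a basis and applying the lemma again shows that any two norms have a common orthogonal basis.

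\begin{definition}
The \textbf{diagram} of a pair of norms is the multiset $\Dgm(\alpha,\beta):=\{(\alpha(v_i),\beta(v_i))\}_i$, where $(v_i)$ is a basis orthogonal for both.
\end{definition}

The choice of basis does not matter. By orthogonality, for all $s,t\in(-\infty,\infty]$,
\begin{equation}\label{eq:count}
\#\{i:\alpha(v_i)\le s,\ \beta(v_i)\le t\}=\dim\{v:\alpha(v)\le s,\ \beta(v)\le t\},
\end{equation}
and these counts determine a finite multiset by inclusion--exclusion. Lemma~\ref{lem:min} now gives the \textbf{minimum formula}: for any $\alpha$-orthogonal basis $(e_i)$ sorted by increasing $\alpha$, and for \emph{every} norm $\beta$,
\begin{equation}\label{eq:min}
\Dgm(\alpha,\beta)=\Bigl\{\bigl(\alpha(e_i),\ \min_{A_i}\beta\bigr)\Bigr\}_{i=1}^n .
\end{equation}

\subsection{Verbose and Concise Barcodes}

\begin{definition}[\cite{UZ,MZ}]
A \textbf{filtered chain complex (FCC)} is a chain complex $(C=\bigoplus_{k\ge0}C_k,\partial)$ of finite total dimension, with a norm $\ell=\ell_C$ on each $C_k$, such that $\ell<\infty$ and $\ell\circ\partial\le\ell$.
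\end{definition}

All chains below are homogeneous. The cited definition also asks that each $C_k$ have an orthogonal basis, which we have seen is automatic.

\begin{definition}[\cite{UZ}]
A \textbf{singular value decomposition} of $\partial_{k+1}$ consists of $\ell$-orthogonal bases $(y_1,\dots,y_n)$ of $C_{k+1}$ and $(x_1,\dots,x_m)$ of $\ker\partial_k$ such that, for some $r$, we have $\partial y_i=x_i$ when $i\le r$ and $\partial y_i=0$ when $i>r$. The \textbf{verbose barcode} is the multiset
\[
\Ver{k}(C):=\{(\ell(x_i),\ell(y_i))\}_{i\le r}\ \sqcup\ \{(\ell(x_i),\infty)\}_{r<i\le m}.
\]
Deleting its diagonal points gives the \textbf{concise barcode} $\Con{k}(C)$.
\end{definition}

Call $y$ a \emph{filling} of $x$ if $\partial y=x$. We define the \textbf{birth norm} and the \textbf{death norm} on $\ker\partial_k$ by
\[
\birth(x):=\ell(x),\qquad \death(x):=\min\{\ell(y):\partial y=x\}.
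\]
Fillings can be added and rescaled, so $\death$ is a norm. It satisfies $\birth\le\death$, and it equals $\infty$ exactly on the cycles that are not boundaries.

\begin{proposition}\label{prop:bd}
Every singular value decomposition of $\partial_{k+1}$ yields $\Ver{k}(C)=\Dgm(\birth,\death)$.
\end{proposition}

\begin{proof}
Let $x=\sum_i\lambda_ix_i$. If $\lambda_i\ne0$ for some $i>r$, then $\death(x)=\infty$. Otherwise the fillings of $x$ are the elements of $\sum_{i\le r}\lambda_iy_i+\spn(y_{r+1},\dots,y_n)$, and orthogonality gives $\death(x)=\max_{\lambda_i\ne0}\ell(y_i)$. Thus $(x_i)$ is orthogonal for $\death$ as well as for $\birth$, with $\death(x_i)=\ell(y_i)$ for $i\le r$ and $\death(x_i)=\infty$ for $i>r$.
\end{proof}

\begin{example}
Consider a filtered simplicial complex in degree $0$, and let $e_1,\dots,e_n$ be its vertices in order of appearance. Then $\min_{A_i}\death$ is the first time at which $e_i$ is connected to an earlier vertex. In this case \eqref{eq:min} is the familiar elder rule.
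\end{example}

\subsection{Decomposition of FCCs}

The following normal form is known (see \cite[Proposition 7.4]{UZ}). It follows quickly from the two norms, and it shows in particular that singular value decompositions exist.

\begin{proposition}\label{prop:basis}
For each $k$, let $(x^k_i)_i$ be a basis of $\ker\partial_k$ orthogonal for $\birth$ and $\death$. Whenever $\death(x^k_i)<\infty$, choose a filling $y^k_i$ of $x^k_i$ with $\ell(y^k_i)=\death(x^k_i)$. Then in each degree the chains $x^k_i$ and $y^{k-1}_j$ together form an $\ell$-orthogonal basis of $C_k$.
\end{proposition}

\begin{proof}
For $k=0$ there are no $y$'s, and $C_0=\ker\partial_0$. Let $k\ge1$ and drop the superscript $k-1$. By $\death$-orthogonality, the $x_j$ with $\death(x_j)<\infty$ form a basis of $\{\death<\infty\}=\im\partial_k$. So every $c\in C_k$ is uniquely of the form $x+y$, with $x$ a cycle and $y=\sum_j\lambda_jy_j$. We have
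\[
\ell(y)\le\max_{\lambda_j\ne0}\ell(y_j)=\max_{\lambda_j\ne0}\death(x_j)=\death(\partial c)\le\ell(c).
\]
By \eqref{eq:trick}, $\ell(c)=\max\{\ell(x),\ell(y)\}$, and the display then gives $\ell(c)=\max\{\ell(x),\max_{\lambda_j\ne0}\ell(y_j)\}$. It remains only to expand $x$ in the orthogonal basis $(x^k_i)$.
\end{proof}

\section{The Isometry Theorem}\label{sec:iso}

\subsection{Interleavings of FCCs}

For $t\in\R$, let $C^t\subset C$ be the subcomplex given in each degree by $\{\ell\le t\}$. A \textbf{$\delta$-interleaving} of FCCs $C,D$ consists of chain maps $f_t:C^t\to D^{t+\delta}$ and $g_t:D^t\to C^{t+\delta}$ that commute with the inclusions, and for which $g_{t+\delta}f_t$ and $f_{t+\delta}g_t$ are inclusions. The \textbf{interleaving distance} $\di(C,D)$ is the infimum of the $\delta\ge0$ for which a $\delta$-interleaving exists.

Call a chain isomorphism $\Phi:C\to D$ a \textbf{$\delta$-isomorphism} if $\ell_D\circ\Phi$ is $\delta$-close to $\ell_C$. As observed in \cite[Section 4.1]{MZ}, the two notions amount to the same thing.

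\begin{lemma}\label{lem:inter}
Two FCCs are $\delta$-interleaved if and only if there is a $\delta$-isomorphism between them.
\end{lemma}

\begin{proof}
For large $t$ we have $C^t=C$ and $D^t=D$. Since the $f_t$ commute with the inclusions, they are restrictions of one chain map $\Phi:C\to D$. Likewise the $g_t$ are restrictions of one chain map $\Psi:D\to C$. The conditions on the composites, for large $t$, say that $\Psi=\Phi^{-1}$. The containments $\Phi(C^t)\subset D^{t+\delta}$ and $\Psi(D^t)\subset C^{t+\delta}$ say that $\ell_D\circ\Phi$ and $\ell_C$ are $\delta$-close. Conversely, a $\delta$-isomorphism and its inverse restrict to a $\delta$-interleaving.
\end{proof}

\subsection{Matching the Diagrams of Close Norms}

\begin{proposition}\label{prop:stability}
Let $\alpha,\alpha',\beta,\beta'$ be norms on $V$, with $\alpha'$ $\delta$-close to $\alpha$ and $\beta'$ $\delta$-close to $\beta$. Then
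\[
\dm\bigl(\Dgm(\alpha,\beta),\Dgm(\alpha',\beta')\bigr)\le\delta .
\]
\end{proposition}

\begin{proof}
Apply \eqref{eq:min} to $\beta$ and to $\beta'$, with the same basis $(e_i)$. The numbers $\min_{A_i}\beta$ and $\min_{A_i}\beta'$ are $\delta$-close. This gives a bijection
\[
\Dgm(\alpha,\beta)\to\Dgm(\alpha,\beta')
\]
that fixes first coordinates and moves second coordinates by at most $\delta$. Exchanging the roles of the coordinates, and now holding $\beta'$ fixed, gives a bijection
\[
\Dgm(\alpha,\beta')\to\Dgm(\alpha',\beta')
\]
that fixes second coordinates and moves first coordinates by at most $\delta$. The composite moves each coordinate only once.
\end{proof}

\subsection{Proof of the Isometry Theorem}

\subsubsection{The Inequality \texorpdfstring{$\dm\le\di$}{dM <= dI}}

Suppose that $C$ and $D$ are $\delta$-interleaved, and let $\Phi:C\to D$ be a $\delta$-isomorphism given by Lemma~\ref{lem:inter}. It maps the $k$-cycles of $C$ isomorphically onto those of $D$, and maps the fillings of each cycle $x$ bijectively onto the fillings of $\Phi x$. Hence $\birth_D\circ\Phi$ is $\delta$-close to $\birth_C$, and $\death_D\circ\Phi$ is $\delta$-close to $\death_C$. By Propositions~\ref{prop:bd} and~\ref{prop:stability},
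\[
\dm\bigl(\Ver{k}(C),\Ver{k}(D)\bigr)
=\dm\bigl(\Dgm(\birth_C,\death_C),\Dgm(\birth_D\circ\Phi,\death_D\circ\Phi)\bigr)\le\delta
\]
for every $k$. Taking the infimum over $\delta$ proves the inequality. \qed

\subsubsection{The Inequality \texorpdfstring{$\dm\ge\di$}{dM >= dI}}

This direction is the usual bar-by-bar construction, as in \cite{Les,MZ}. Let $\delta$ be a real number exceeding $\dm(\Ver{k}(C),\Ver{k}(D))$ for all $k$. Take bases $x^k_i,y^k_i$ of $C$ and $\bar x^k_i,\bar y^k_i$ of $D$ as in Proposition~\ref{prop:basis}. By Proposition~\ref{prop:bd}, we can index them so that
\[
\bigl(\birth(x^k_i),\death(x^k_i)\bigr)\quad\text{and}\quad\bigl(\birth(\bar x^k_i),\death(\bar x^k_i)\bigr)
\]
are $\delta$-close for all $k,i$. In particular, $y^k_i$ is defined exactly when $\bar y^k_i$ is. The assignment $x^k_i\mapsto\bar x^k_i$, $y^k_i\mapsto\bar y^k_i$ defines a chain isomorphism. It carries an orthogonal basis to an orthogonal basis and changes the level of each basis vector by at most $\delta$, so it is a $\delta$-isomorphism. By Lemma~\ref{lem:inter}, $\di(C,D)\le\delta$. \qed

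\begin{remark}
The first argument keeps births and deaths apart. If a chain isomorphism changes levels by at most $\delta_k$ in each degree $k$, then the matching of degree-$k$ bars moves births by at most $\delta_k$ and deaths by at most $\delta_{k+1}$.
\end{remark}

\section{Vietoris--Rips FCCs and Pullback Stability}\label{sec:vr}

\subsection{The Pullback Distances}

For a finite pseudo-metric space $X$, let $C(X)$ be the simplicial chain complex of the full simplex on $X$, filtered by
\[
\ell\Bigl(\sum_\sigma\lambda_\sigma\sigma\Bigr):=\max_{\lambda_\sigma\ne0}\diam(\sigma).
\]
Then $C(X)^t$ is the chain complex of $\VR_t(X)$. We write $\Ver{k}(X)$ and $\Con{k}(X)$ for the barcodes of $C(X)$.

Given a surjection $\phi:Z\to X$ from a finite set, let $Z_X$ denote $Z$ with the pseudo-metric $(z,z')\mapsto d_X(\phi(z),\phi(z'))$. A \emph{finite tripod} \cite{Mem} between $X$ and $Y$ is a finite set $Z$ with surjections onto $X$ and $Y$.

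\begin{definition}[\cite{MZ}]
The \textbf{pullback bottleneck distance} and the \textbf{pullback interleaving distance} are
\[
\hdb{k}(X,Y):=\inf_Z\dm\bigl(\Ver{k}(Z_X),\Ver{k}(Z_Y)\bigr),\qquad
\hdi(X,Y):=\inf_Z\di\bigl(C(Z_X),C(Z_Y)\bigr),
\]
where $Z$ ranges over the finite tripods between $X$ and $Y$.
\end{definition}

\subsection{Repeated Points Add Only Ephemeral Bars}

The bars created by a pullback are listed explicitly in \cite{MZ}. For stability it is enough to know that they lie on the diagonal, and this follows from the standard contiguity argument.

\begin{lemma}\label{lem:repeat}
The multiset $\Ver{k}(Z_X)$ is the union of $\Ver{k}(X)$ and finitely many diagonal points.
\end{lemma}

\begin{proof}
Choose one point in each fibre of $\phi$, and so regard $X$ as a subspace of $Z_X$. Then $\phi$ is a retraction onto $X$. It induces a chain projection $\pi$ of $C(Z_X)$ onto $C(X)$ with $\ell\circ\pi\le\ell$. Applying $\pi$ to fillings shows that $\death\circ\pi\le\death$, and that a cycle of $C(X)$ has the same death norm in both complexes.

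The $k$-cycles of $C(Z_X)$ are the direct sum of the $k$-cycles of $C(X)$ and the space $K$ of $k$-cycles killed by $\pi$. By \eqref{eq:trick}, for $\nu\in\{\birth,\death\}$ and every cycle $x$,
\[
\nu(x)=\max\{\nu(\pi x),\nu(x-\pi x)\}.
\]
So common orthogonal bases of the two summands combine into one for the sum, and Proposition~\ref{prop:bd} gives $\Ver{k}(Z_X)=\Ver{k}(X)\sqcup\Dgm(\birth|_K,\death|_K)$.

Let $0\ne w\in K$ and $t=\birth(w)$. Every simplex $\sigma$ has the same diameter as $\sigma\cup\phi(\sigma)$, so $\phi$ is contiguous to the identity of $\VR_t(Z_X)$. Hence $w$ is homologous to $\pi w=0$ in $\VR_t(Z_X)$, which means that $\death(w)\le t$. Thus $\death=\birth$ on $K$.
\end{proof}

\subsection{Proof of the Pullback Stability Theorem}

Let $Z$ be a finite tripod. By Lemma~\ref{lem:repeat}, the multisets $\Ver{k}(Z_X)$ and $\Ver{k}(Z_Y)$ are obtained from $\Con{k}(X)$ and $\Con{k}(Y)$ by adding finitely many diagonal points. So \eqref{eq:diag} and Theorem~\ref{thm:iso} give
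\[
\db\bigl(\Con{k}(X),\Con{k}(Y)\bigr)\le\dm\bigl(\Ver{k}(Z_X),\Ver{k}(Z_Y)\bigr)\le\di\bigl(C(Z_X),C(Z_Y)\bigr).
\]
Taking the infimum over $Z$ proves the first two inequalities.

For the third, let $r>\dgh(X,Y)$, and embed $X$ and $Y$ isometrically in a metric space $W$ at Hausdorff distance less than $r$. The set $Z:=\{(x,y)\in X\times Y: d_W(x,y)<r\}$, with its two projections, is a finite tripod. By the triangle inequality, the pseudo-metrics of $Z_X$ and $Z_Y$ are $2r$-close, and therefore so are the two diameters of any simplex. The identity $C(Z_X)\to C(Z_Y)$ is thus a $2r$-isomorphism, and Lemma~\ref{lem:inter} gives $\hdi(X,Y)\le2r$. Letting $r$ decrease to $\dgh(X,Y)$ completes the proof. \qed

\end{document}
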